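\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\title{Boundary rigidity for conformally analytic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Michel's boundary rigidity conjecture in dimensions $n\geq3$ for pairs of simple metrics that are locally smooth multiples of real-analytic metrics, provided that one of the two conformal classes either embeds in a model space, such as the sphere, or satisfies a generic condition. Both the conformal class and the conformal factor are unknown. The metrics need not be close to each other or admit a convex foliation. We also obtain a lens rigidity theorem that allows trapped geodesics. The main tool is a conformal version of the Myers--Rinow theorem: conformal germs into a closed real-analytic Riemannian manifold continue along all paths if and only if the target is not locally conformally flat or has finite fundamental group.
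\end{abstract}

\tableofcontents

\section{Introduction}

The boundary rigidity problem asks whether a compact Riemannian manifold with boundary $(M,g)$ can be recovered, up to an isometry fixing $\p M$, from the distances $d_g(p,q)$ between its boundary points. It originates in seismology, where one seeks the speed of waves inside the Earth from their travel times. An isotropic medium with speed $c$ corresponds to the metric $c^{-2}dx^2$, and for a general metric the anisotropy is recorded by the conformal class. Some hypothesis is needed, since a region may be avoided by all shortest paths. Michel \cite{Michel} conjectured that rigidity holds when $(M,g)$ is \emph{simple}, meaning that $\p M$ is strictly convex, there are no conjugate points, and any two points are joined by a unique geodesic. Here we study the case in which the anisotropy is analytic but unknown, while the speed is an arbitrary smooth function.

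Michel's conjecture was proved for surfaces by Pestov and Uhlmann \cite{PU}. In dimensions $n\geq 3$ it is open. It is known for two metrics in the same conformal class, by work of Mukhometov \cite{Muk} and Croke \cite{Croke}, and for two real-analytic metrics, by work of Lassas, Sharafutdinov and Uhlmann \cite{LSU}; see \cite{Vargo,GGJ} for analytic metrics that are not simple. Stefanov and Uhlmann \cite{SU05} proved local rigidity near generic simple metrics, and Burago and Ivanov \cite{BI1,BI2} treated metrics close to flat or hyperbolic ones. Stefanov, Uhlmann and Vasy \cite{SUV} proved rigidity in the presence of a strictly convex foliation, which a simple manifold need not have (see \cite{TT} and the examples cited there). Very recently, lens rigidity was obtained for non-trapping surfaces with strictly convex boundary \cite{Surf}, and a solution of the linearized conjecture in all dimensions was announced by Paternain; see \cite{Surf,TT}. In dimensions $n\geq3$, none of these results covers a general pair $c_1^{-2}h_1$, $c_2^{-2}h_2$ with $h_1,h_2$ analytic and $c_1,c_2$ smooth.

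We call a metric \emph{conformally analytic} if it has this form near every point, including boundary points (Definition \ref{def:CA}). Such metrics were introduced into inverse problems by Lassas, Liimatainen and Salo \cite{LLS}. By a \emph{model space} we mean either the round sphere, or a conformally analytic manifold without boundary which is not locally conformally flat and whose conformal group acts cocompactly. A compact conformally analytic manifold with boundary is \emph{unfolded} if at least one of the following holds:
\begin{enumerate}
\item[(E)] it embeds conformally in a model space of the same dimension;
\item[(G)] no interior point has the same conformal Taylor series as a boundary point, in the sense of Definition \ref{def:type}.
\end{enumerate}
Condition (E) holds for every isotropic metric on a Euclidean domain. It also holds for all conformal metrics on domains in closed analytic manifolds or homogeneous spaces that are not locally conformally flat. Condition (G) holds for generic analytic conformal classes on a given Euclidean domain (Appendix \ref{sec:app}). Neither condition involves the conformal factor.

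For manifolds that are not simple we use the \emph{lens data}, which give the exit point, exit direction and length of each geodesic entering $M$ (Section \ref{sec:lens}). We write $\pi_1(M,\p M)=0$ to mean that $\p M$ is connected and $\pi_1(\p M)\to\pi_1(M)$ is onto.

\begin{theorem}\label{thm:main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact conformally analytic manifolds of dimension $n\geq3$ with a common boundary $\p M$, strictly convex for both metrics. Assume that $M_1$ is unfolded.
\begin{enumerate}
\item[\rm(1)] If both manifolds are simple and $d_{g_1}=d_{g_2}$ on $\p M\times\p M$, then there is an isometry $M_1\to M_2$ equal to the identity on $\p M$.
\item[\rm(2)] If $\pi_1(M_i,\p M)=0$ for $i=1,2$ and the lens data agree, then there is a conformal diffeomorphism $M_1\to M_2$ equal to the identity on $\p M$. It is an isometry if one of the two metrics has no conjugate points and a trapped set of measure zero.
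\end{enumerate}
\end{theorem}

This does not settle Michel's conjecture in full. Both metrics are assumed to be conformally analytic, and we do not know whether unfoldedness can be dropped; Remark \ref{rem:Milnor} explains why our proof needs it.

The proofs for analytic metrics identify the two manifolds near the boundary and then continue this identification along geodesics, as in the theorem of Rinow and Myers \cite{Myers} that a local isometry between complete, simply connected analytic manifolds extends globally. In our setting the identification is only conformal. It need not preserve geodesics, and its derivative could a priori blow up along a path. For Calder\'on problems this difficulty is overcome by embedding the manifolds with kernels determined by the data \cite{LLS,JW}, but travel times provide no conformally covariant kernel. We therefore solve the continuation problem for conformal maps directly. For closed targets the answer is as follows.

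\begin{theorem}\label{thm:cont}
Let $N$ be a closed conformally analytic manifold of dimension $n\geq3$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] Every conformal germ from a conformally analytic $n$-manifold $X$ without boundary into $N$ continues along every path in $X$.
\item[\rm(2)] Either $N$ is not locally conformally flat, or $\pi_1(N)$ is finite.
\end{enumerate}
A conformal germ between two such manifolds lifts to a conformal diffeomorphism of their universal covers. In particular, two closed, simply connected, conformally analytic manifolds that contain conformal nonempty open subsets are conformally diffeomorphic.
\end{theorem}

The locally conformally flat case is due to Kuiper \cite{Kuiper}. The other case is the conformal counterpart of the continuation theorems of Pinchuk and of Vitushkin, Ezhov and Kruzhilin for nonspherical strictly pseudoconvex hypersurfaces \cite{Pinchuk,Vit}. Like Vitushkin, we deduce continuation from a uniform bound on germs. That degenerating conformal maps force flatness is the principle behind the Ferrand--Obata theorem \cite{Ferrand,Schoen} and its version for foliations \cite{Tarquini}. The closest results that we know of are those of Frances, on sequences of conformal immersions of a fixed domain \cite{Fr12} and on extension across sets of zero $(n-1)$-dimensional measure \cite{Fr14}. What we need in addition is an estimate for germs whose domains are not controlled (Proposition \ref{prop:germ}). The last step of the proof of Theorem \ref{thm:main}, which determines the conformal factor, is the volume argument of \cite{Croke,GM}.

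Section \ref{sec:prelim} collects the facts we use about conformal maps, lens data and conformally analytic manifolds. The proofs occupy Section \ref{sec:proof}. We identify the two conformal classes near the boundary in Section \ref{sec:collar}, prove the germ estimate and Theorem \ref{thm:cont} in Section \ref{sec:germs}, and construct the isometry in Section \ref{sec:global}. Appendix \ref{sec:app} treats the genericity of (G).

\section{Preliminaries}\label{sec:prelim}

All manifolds are connected and of the same dimension $n\geq3$, and all metrics are smooth and Riemannian. The interior of $M$ is denoted by $M^\circ$.

\subsection{Conformal maps and their prolongation}\label{sec:maps}

A \emph{conformal map} $\vp:(X,g)\to(Y,g')$ is a smooth map with
\[
\vp^*g'=s^{-4}g
\]
for a positive function $s$, which we call its \emph{scale}. Thus $\vp$ multiplies lengths by $s^{-2}$. We define the \emph{size} of $\vp$ at $x$ by
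\[
\|\vp\|_x:=\max\{s(x),s(x)^{-1}\}+|ds(x)|_g.
\]
A local inverse of $\vp$ has scale $1/(s\circ\vp^{-1})$. Since $|d(1/s)|_{s^{-4}g}=|ds|_g$, we have
\begin{equation}\label{eq:sym}
\|\vp^{-1}\|_{\vp(x)}=\|\vp\|_x.
\end{equation}

Let $P_g=\frac1{n-2}\big(\Ric_g-\frac{S_g}{2(n-1)}g\big)$ be the Schouten tensor, where $S_g$ is the scalar curvature. It transforms by $P_{e^{2u}g}=P_g-\nabla du+du\otimes du-\frac12|du|^2g$ \cite[1.J]{Besse}. Substituting $u=-2\log s$, we find that the scale of a conformal map satisfies
\begin{equation}\label{eq:hess}
\nabla ds=\frac{|ds|^2g-ds\otimes ds}{s}+E,\qquad E:=\frac s2\big(\vp^*P_{g'}-P_g\big).
\end{equation}
The exponent in the definition of $s$ is chosen so that the first term on the right is positive semidefinite and annihilates $\nabla s$. In local coordinates we also have
\begin{equation}\label{eq:chris}
\p_i\p_j\vp^a=\hat\Gamma^l_{ij}\,\p_l\vp^a-\Gamma'^{\,a}_{bc}(\vp)\,\p_i\vp^b\,\p_j\vp^c,
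\end{equation}
where $\hat\Gamma$ and $\Gamma'$ are the Christoffel symbols of $s^{-4}g$ and $g'$. If the coordinate domains are $\Omega,\Omega'\subset\R^n$, these equations say that $J:=(\vp,\p\vp,s,\p s)$ solves a closed system
\begin{equation}\label{eq:system}
\p_jJ=A_j(x,J),\qquad j=1,\dots,n.
\end{equation}
The functions $A_j$ are smooth on $\mathcal D:=\Omega\times\Omega'\times\R^{n\times n}\times(0,\infty)\times\R^n$, and they are analytic if $g$ and $g'$ are.

Along a curve, \eqref{eq:system} is an ordinary differential equation. This gives the classical \emph{identity principle}: two conformal maps with the same $2$-jet at one point coincide. It holds also on manifolds with boundary. Consequently the continuation of a conformal germ along a path is unique when it exists, and the monodromy theorem applies to germs that continue along all paths.

We say that a smooth map $\vp$ is \emph{formally conformal at $x$}, with scale a smooth positive function $s$, if $\vp^*g'-s^{-4}g$ vanishes to infinite order at $x$. The metrics $\vp^*g'$ and $s^{-4}g$ then have the same Christoffel symbols and Schouten tensors to infinite order. Hence \eqref{eq:system} holds up to an error vanishing to infinite order at $x$.

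Finally, set $w_g:=|W_g|^{1/2}$ if $n\geq4$ and $w_g:=|C_g|^{1/3}$ if $n=3$, where $W_g$ and $C_g$ are the Weyl and Cotton tensors. By the Weyl--Schouten theorem, $w_g\equiv0$ if and only if $g$ is locally conformally flat. The conformal invariance of these tensors gives, for every conformal map,
\begin{equation}\label{eq:weyl}
w_g=s^{-2}\,w_{g'}\circ\vp.
\end{equation}

\subsection{Lens data and the boundary distance function}\label{sec:lens}

Let $(M,g)$ be compact with strictly convex boundary. Tangential projection identifies the strictly inward unit vectors at $\p M$, and likewise the strictly outward ones, with the open unit ball bundle $B\p M$. For $z\in B\p M$, let $\gamma_z$ be the geodesic with inward initial vector $z$, and let $\ell(z)\in(0,\infty]$ be its length. The set $\cG:=\{\ell<\infty\}$ is open. On it, $\ell$ and the exit vector $\sigma(z)\in B\p M$ are smooth. The \emph{lens data} consist of the induced metric on $\p M$ and the maps $\ell$ and $\sigma$. They are unchanged by isometries that fix the boundary pointwise.

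On a simple manifold the boundary distances determine the lens data \cite{Michel}. Indeed, they determine the induced metric, and the geodesic from $p$ to $q$ has length $d_g(p,q)$, entry vector $-\nabla_pd_g$ and exit vector $\nabla_qd_g$, the gradients being taken along $\p M$. A simple manifold is diffeomorphic to a ball and has no trapped geodesics.

We shall use three known results. The first is boundary determination \cite{LSU}, \cite[Theorem 1]{SU09}.

\begin{proposition}\label{prop:jets}
Suppose that $(M_1,g_1)$ and $(M_2,g_2)$ have strictly convex boundaries and the same lens data. Then the identification $F$ of neighbourhoods of $\p M$ by boundary normal coordinates has the property that
\begin{equation}\label{eq:jets}
F^*g_2-g_1\ \text{ vanishes to infinite order on }\p M.
\end{equation}
\end{proposition}

The second is the Cartan--Hadamard theorem for convex boundaries; see \cite[Section 2]{GM}.

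\begin{proposition}\label{prop:CH}
If $(M,g)$ is compact with strictly convex boundary and has no conjugate points, then any two points of its universal cover are joined by a unique geodesic, which is minimizing.
\end{proposition}

The third is Santal\'o's formula. Let $S'M$ be the subset of the unit sphere bundle $SM$ formed by the velocities of the geodesics $\gamma_z$, $z\in\cG$. Up to a null set, its complement is the \emph{trapped set}, which consists of the vectors whose maximal geodesics have infinite length. Let $\lambda$ be the Liouville measure on $SM$, normalized so that it projects to the Riemannian volume. There is a measure $\mu$ on $B\p M$, depending only on the induced boundary metric, such that
\begin{equation}\label{eq:santalo}
\int_{S'M}f\,d\lambda=\int_{\cG}\int_0^{\ell(z)}f(\gamma_z(t))\,dt\,d\mu(z),\qquad f\in C(M).
\end{equation}

\subsection{Conformally analytic manifolds}

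\begin{definition}\label{def:CA}
A Riemannian manifold $(M,g)$, possibly with boundary, is \emph{conformally analytic} if each point has a neighbourhood $U$ on which
\[
g=e^{2\alpha}\kappa^*h.
\]
Here $\alpha\in C^\infty(U)$, $h$ is a real-analytic metric on a connected open set $\Omega\subset\R^n$, and $\kappa:U\to\Omega$ is a smooth embedding, which we call an \emph{analytic chart}.
\end{definition}

\begin{remark}
At interior points we may take $\Omega=\kappa(U)$. At boundary points $h$ is analytic across the hypersurface $\kappa(U\cap\p M)$, but this hypersurface need only be smooth. The definition in \cite{LLS} also requires the boundary, and the restriction of $\alpha$ to it, to be analytic. The requirement on $\alpha$ was dropped in \cite{Valero}.
\end{remark}

The Weyl and Cotton tensors of $h$ are analytic. Hence the interior of the set $\{w_g=0\}$ is closed as well as open, and we have the following dichotomy:
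\begin{equation}\label{eq:dich}
\text{either $g$ is locally conformally flat, or $w_g>0$ on a dense open set.}
\end{equation}
For brevity we call $M$ \emph{flat} in the first case and \emph{non-flat} in the second.

\begin{definition}\label{def:type}
Points $x\in M$ and $x'\in M'$ have \emph{the same conformal Taylor series}, written $x\sim x'$, if there is a smooth local map sending $x$ to $x'$ which is formally conformal at $x$. At boundary points we first extend the manifolds and metrics smoothly, and the map need not respect the boundaries.
\end{definition}

This is an equivalence relation, and it does not depend on the extensions. All points of a flat manifold are equivalent, so a manifold satisfying (G) is non-flat.

\section{Proof of the main results}\label{sec:proof}

We first turn the infinite-order agreement \eqref{eq:jets} into a conformal map between collars. We then show that conformal germs between non-flat manifolds cannot degenerate, which allows us to extend the collar map to the interior. The global information in the lens data is used only at the end, to determine the conformal factor.

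\subsection{Identifying the conformal classes near the boundary}\label{sec:collar}

Boundary normal coordinates need not be analytic, since neither the boundary nor the conformal factor is. We therefore work at a single point.

\begin{lemma}\label{lem:formal}
Let $h,h'$ be analytic metrics on $\Omega,\Omega'\subset\R^n$, and let $\mathcal K\subset\mathcal D$ be compact. There is $r>0$ with the following property. If $\vp$ is formally conformal at $x$ and $(x,J(x))\in\mathcal K$, then there is an analytic conformal map $\Phi$ from the Euclidean ball $B(x,r)$ to $\Omega'$ with the same Taylor series at $x$ as $\vp$. If $\vp$ is conformal near $x$, then $\Phi=\vp$ near $x$.
\end{lemma}

\begin{proof}
For $\xi\in\R^n$ consider the initial value problem
\begin{equation}\label{eq:ray}
\dot Z(t)=\sum_j\xi^jA_j(x+t\xi,Z(t)),\qquad Z(0)=J(x).
\end{equation}
There is $r>0$, depending only on $\mathcal K$ and the metrics, such that the solution exists on $[0,1]$ whenever $|\xi|<r$. It depends analytically on $x$, $\xi$ and $Z(0)$. Set $\tilde J(x+\xi):=Z(1)$. Rescaling $t$ shows that $Z(t)=\tilde J(x+t\xi)$, and so
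\[
\sum_j\xi^j\p_j\tilde J(x+\xi)=\sum_j\xi^jA_j\big(x+\xi,\tilde J(x+\xi)\big).
\]
Compare the terms of degree $k\geq1$ in $\xi$. The left side gives $k$ times the degree $k$ term of $\tilde J$, while the right side involves only terms of $\tilde J$ of lower degree. The equation therefore has a unique formal solution with constant term $J(x)$. The Taylor series of $J$ is such a solution, so $J$ and $\tilde J$ have the same Taylor series.

Let $\Phi$ and $\tilde s>0$ be the first and third components of $\tilde J$. The tensor $\Phi^*h'-\tilde s^{-4}h$ is analytic on the ball and vanishes to infinite order at its centre. Hence it is zero, and $\Phi$ is conformal. The last assertion follows from the identity principle.
\end{proof}

\begin{proposition}\label{prop:collar}
Let $M_1,M_2$ be compact conformally analytic manifolds with common boundary $\p M$. Suppose that \eqref{eq:jets} holds for a diffeomorphism $F$ between neighbourhoods of $\p M$ which is the identity on $\p M$. Then there is a conformal diffeomorphism $\Phi:U_1\to U_2$ between collar neighbourhoods of $\p M$ which is the identity on $\p M$.
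\end{proposition}

\begin{proof}
Fix $p\in\p M$. Choose analytic charts about $p$ in both manifolds, with analytic metrics $h_i$, and let $\Sigma_i$ be the images of the boundary. Write $F$ in these charts and extend it smoothly across $\Sigma_1$. The resulting map $\vp$ is formally conformal from $h_1$ to $h_2$ at every point of $\Sigma_1$ near $p$, with a single smooth scale $s$. Lemma \ref{lem:formal} gives a conformal map $\Phi_p$, defined on a full neighbourhood of $p$ in the chart, with the same Taylor series as $\vp$ at $p$.

The quantities $J$ associated with $\vp$ and with $\Phi_p$ both satisfy \eqref{eq:system} at the points of $\Sigma_1$. They therefore solve the same ordinary differential equation along each curve in $\Sigma_1$, and they agree at $p$. Hence they agree on a neighbourhood of $p$ in $\Sigma_1$. By \eqref{eq:chris}, the maps $\Phi_p$ and $\vp$ have the same $2$-jet at every point of this neighbourhood. In particular, $\Phi_p$ sends $\Sigma_1$ to $\Sigma_2$ and the inner side to the inner side.

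Thus $\Phi_p$ defines a conformal diffeomorphism between neighbourhoods of $p$ in $M_1$ and $M_2$ that has the same $2$-jet as $F$ along the boundary. By the identity principle, two such maps have the same germ at any boundary point where both are defined. As $\p M$ is compact, these germs come from a single conformal map $\Phi$ on a neighbourhood of $\p M$. This map is a local diffeomorphism and is the identity on $\p M$, so it is injective on a sufficiently thin collar.
\end{proof}

\subsection{Continuing conformal germs}\label{sec:germs}

In this subsection $(X,g)$ and $(Y,g')$ are conformally analytic manifolds without boundary, and $L\subset X$ and $L'\subset Y$ are compact. A \emph{germ from $L$ to $L'$} is a germ of a conformal map $\vp$ at a point $x\in L$ with $\vp(x)\in L'$.

\begin{lemma}\label{lem:bounded}
For every $C>0$ there is $r>0$ such that each germ from $L$ to $L'$ with $\|\vp\|_x\leq C$ extends to a conformal map on the metric ball $B_g(x,r)$. If $\vp_j$ are such germs at $x_j$, with $x_j\to x$ and $\vp_j(x_j)\to y$, then there is a conformal germ sending $x$ to $y$.
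\end{lemma}

\begin{proof}
After splitting $L$ and $L'$ into finitely many compact pieces, we may assume that each lies in an analytic chart, where $g=e^{2\alpha}h$ and $g'=e^{2\alpha'}h'$. The scale of $\vp$ with respect to $h$ and $h'$ is $s\,e^{(\alpha'\circ\vp-\alpha)/2}$, and $d\vp$ has operator norm $s^{-2}$ with respect to $g$ and $g'$. The bound on the size therefore confines $(x,J(x))$, computed for $h$ and $h'$, to a compact subset of $\mathcal D$. Lemma \ref{lem:formal} gives the first claim.

For the second, pass to a subsequence along which the data $(x_j,J_j(x_j))$ converge in $\mathcal D$. The solutions of \eqref{eq:ray} depend smoothly on their parameters. So the extensions of the $\vp_j$ converge in $C^1$ near $x$, and their scales converge to a positive function. The limit is conformal and sends $x$ to $y$.
\end{proof}

The central point is that the bound on the size is automatic in the non-flat case.

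\begin{proposition}\label{prop:germ}
If $X$ is non-flat, then there is $C>0$ such that $\|\vp\|_x\leq C$ for all germs from $L$ to $L'$.
\end{proposition}

\begin{proof}
If there is any such germ, then $Y$ is also non-flat, by \eqref{eq:weyl} and \eqref{eq:dich}. In view of \eqref{eq:sym} we may exchange the roles of $X$ and $Y$, so it is enough to bound the germs with $s(x)\geq1$.

Choose $\delta\in(0,1]$, smaller than the injectivity radius at the points of $L$, such that the closed $\delta$-neighbourhood $L_\delta$ of $L$ and the closed $4\delta$-neighbourhood $L'_{4\delta}$ of $L'$ are compact. Let $K\geq1$ bound the operator norm of $P_g$ on $L_\delta$, as well as $w_{g'}$ and the operator norm of $P_{g'}$ on $L'_{4\delta}$. Put $k:=3\sqrt K$, and decrease $\delta$ so that $k\delta\leq1$. These choices do not depend on the germ.

Let $\vp$ be a germ with $s(x)\geq1$, and choose a unit vector $e$ with $\nabla s(x)=|ds(x)|\,e$. Let $v\in T_xX$ be a unit vector with $g(v,e)\geq\frac12$, and put $\gamma(t):=\exp_x(tv)$. We claim that $\vp$ continues along $\gamma|_{[0,\delta]}$, and that its scale $s(t)$ at $\gamma(t)$ satisfies
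\begin{equation}\label{eq:lower}
s(t)\geq s(x)\cos 1+\frac t4\,|ds(x)|.
\end{equation}

Let $T>0$ be the supremum of the $\tau\in[0,\delta]$ such that $\vp$ continues along $\gamma|_{[0,\tau]}$ with $s\geq\frac12$ there. On $[0,T)$ the image of $\gamma$ has speed $s^{-2}\leq4$, so it stays in $L'_{4\delta}$. The tensor $E$ in \eqref{eq:hess} therefore has operator norm
\[
|E|\leq\frac s2\,(Ks^{-4}+K)\leq 9Ks=k^2s .
\]
The first term on the right of \eqref{eq:hess} is positive semidefinite, and so $s''+k^2s\geq0$ on $[0,T)$. Since $kt\leq1$, variation of constants gives
\[
s(t)\geq s(0)\cos kt+s'(0)\,\frac{\sin kt}{k}.
\]
Here $s'(0)\geq\frac12|ds(x)|$ and $k^{-1}\sin kt\geq t/2$. This proves \eqref{eq:lower} on $[0,T)$.

The first term on the right of \eqref{eq:hess} also annihilates $\nabla s$. Hence $Q:=s^2+|ds|^2$ satisfies
\[
Q'=2ss'+2E(\dot\gamma,\nabla s)\leq2(1+k^2)\,s\,|ds|\leq(1+k^2)\,Q
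\]
along $\gamma$, and $Q$ is bounded on $[0,T)$. The continued germs thus go from $L_\delta$ to $L'_{4\delta}$ and have bounded size. The bound depends on $\vp$, but not on $t$. By Lemma \ref{lem:bounded}, $\vp$ continues up to and including time $T$. By \eqref{eq:lower} we have $s(T)\geq\cos1>\frac12$, which forces $T=\delta$. This proves the claim.

Now consider the truncated cone
\[
\mathcal C(x,e):=\big\{\exp_x(tv):\ |v|=1,\ g(v,e)\geq\tfrac12,\ \tfrac\delta2\leq t\leq\delta\big\}.
\]
For $t\geq\delta/2$, inequality \eqref{eq:lower} gives $s(t)\geq\frac\delta8\|\vp\|_x$. Applying \eqref{eq:weyl} to the continued germs, we obtain
\[
m(x,e):=\max_{\mathcal C(x,e)}w_g\leq\frac{64K}{\delta^2\,\|\vp\|_x^2}.
\]
Each cone has nonempty interior, so $m>0$ by \eqref{eq:dich}. The function $m$ is continuous on the unit sphere bundle over $L$, which is compact, and it therefore has a positive minimum $m_0$. We conclude that $\|\vp\|_x^2\leq64K/(\delta^2m_0)$.
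\end{proof}

\begin{proposition}\label{prop:model}
Every conformal germ from $X$ into a model space $N$ continues along every path in $X$.
\end{proposition}

\begin{proof}
Let $L$ be the image of the path. It suffices to find $r>0$ such that every conformal germ into $N$ at a point $x\in L$ extends to $B_g(x,r)$, since the continuation then takes finitely many steps.

Suppose that $N$ is non-flat. By definition there is a compact set $L'\subset N$ whose translates under the conformal group cover $N$. Given a germ $\vp$ at $x\in L$, choose a conformal automorphism $a$ with $a(\vp(x))\in L'$. By Proposition \ref{prop:germ} and Lemma \ref{lem:bounded}, the germ $a\circ\vp$ extends to a ball whose radius does not depend on $\vp$. So does $\vp$.

If $N=S^n$ and a germ exists, then $X$ is flat by \eqref{eq:dich}. Cover $L$ by finitely many open sets with conformal embeddings into $S^n$. By Liouville's theorem, a conformal germ at a point of one of these sets is the embedding followed by a M\"obius transformation, and so extends to the whole set. A Lebesgue number of the cover serves as $r$.
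\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
If $N$ is non-flat, it is a model space. If $N$ is flat with finite fundamental group, its universal cover is conformally $S^n$ by Kuiper's theorem \cite{Kuiper}, and we can lift the germ to it. In both cases (1) follows from Proposition \ref{prop:model}.

Conversely, suppose that (1) holds and $N$ is flat. There is then a conformal germ from $S^n$ into $N$. By the monodromy theorem it extends to a local diffeomorphism $S^n\to N$. This is a covering, so $\pi_1(N)$ is finite.

Finally, let $N_1,N_2$ satisfy (1), and lift a conformal germ between them to the universal covers. The lift and its inverse continue along all paths. They therefore extend to conformal maps $\tilde N_1\to\tilde N_2$ and $\tilde N_2\to\tilde N_1$, which are inverse to each other by the identity principle.
\end{proof}

\subsection{Constructing the isometry}\label{sec:global}

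We now extend the collar map. As in Lee and Uhlmann \cite{LU}, the condition on the fundamental groups serves to exclude monodromy.

\begin{proposition}\label{prop:class}
In the setting of Proposition \ref{prop:collar}, assume also that $\pi_1(M_i,\p M)=0$ for $i=1,2$ and that $M_1$ is unfolded. Then $\Phi$ extends to a conformal diffeomorphism $M_1\to M_2$.
\end{proposition}

\begin{proof}
The open collar $U_i^\circ$ is connected, and $\pi_1(U_i^\circ)\to\pi_1(M_i^\circ)$ is onto. Suppose that a conformal map on $U_i$ has a germ, at a point of $U_i^\circ$, which continues along all paths in $M_i^\circ$. Every loop is homotopic to one in $U_i^\circ$, along which the germ returns to itself. By the monodromy theorem, the map then extends conformally to $M_i$. We use this observation in both cases.

\emph{Case} (E). Regard $M_1$ as a domain in a model space $N$. By Proposition \ref{prop:model}, the map $\Phi^{-1}$ extends to a conformal map $\Psi:M_2\to N$. Let $V:=N\setminus M_1^\circ$, which is connected because $N$ and $\p M$ are. Glue $V$ to $M_2$ along $\p M$ to form a manifold $N_2$. Define $\hat\Psi:N_2\to N$ to be $\Psi$ on $M_2$ and the identity on $V$.

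The map $\hat\Psi$ is a local homeomorphism, also along $\p M$ because $\Psi$ maps $U_2$ diffeomorphically onto $U_1$. It is proper because $M_2$ is compact. Hence it is a covering. By van Kampen's theorem and the assumption $\pi_1(M_1,\p M)=0$, the homomorphism $\pi_1(V)\to\pi_1(N)$ is onto. It factors through $\hat\Psi_*$, so the covering has one sheet. Thus $\Psi$ is a diffeomorphism of $M_2$ onto $M_1$, and its inverse is the required map.

\emph{Case} (G). Here $M_1$ is non-flat. We claim that a germ of $\Phi$ continues, as a map into $M_2^\circ$, along every path $c:[0,1]\to M_1^\circ$ starting in $U_1^\circ$. Otherwise there is $T\in(0,1]$ such that the continued germs $\vp_t$ exist for $t<T$ but not for $t=T$. Choose $t_j\nearrow T$ such that $y_j:=\vp_{t_j}(c(t_j))$ converges to a point $y\in M_2$.

Suppose that $y\in M_2^\circ$. Apply Proposition \ref{prop:germ} and Lemma \ref{lem:bounded} with $X=M_1^\circ$, $Y=M_2^\circ$, $L=c([0,1])$ and $L'=\{y,y_1,y_2,\dots\}$. The germs $\vp_{t_j}$ extend to balls of a fixed radius. For large $j$ such a ball contains $c([t_j,T])$, contrary to the choice of $T$.

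Suppose instead that $y\in\p M$. Let $\kappa$ be an analytic chart of $M_2$ about $y$, with values in $(\Omega,h)$. Apply the same two results to the germs $\kappa\circ\vp_{t_j}$, now with $Y=\Omega$. The second part of Lemma \ref{lem:bounded} gives a conformal germ sending $c(T)$ to $\kappa(y)$. Thus $c(T)\sim y$, where $y$ is viewed in $M_2$. By \eqref{eq:jets}, the same holds with $y$ viewed as a boundary point of $M_1$. This contradicts (G), and the claim follows.

So $\Phi$ extends to a conformal map $M_1\to M_2$ which sends the interior to the interior and is the identity on the boundary. It is a local homeomorphism of compact manifolds with boundary, hence a covering. A boundary point has exactly one preimage, so the map is a diffeomorphism.
\end{proof}

\begin{remark}\label{rem:Milnor}
Proposition \ref{prop:class} is false without unfoldedness. Milnor found two immersions of the disc into the plane that agree near the boundary circle but do not differ by a diffeomorphism fixing it; see \cite{Poenaru}. Place them in an open half-plane of $\R^n$ and rotate about its edge. This gives two immersions of $D^2\times S^{n-2}$ into $\R^n$, and hence two flat metrics that agree near the boundary. A conformal diffeomorphism fixing the boundary would intertwine the immersions up to a M\"obius transformation. That transformation fixes a nonspherical hypersurface pointwise, so it is the identity. Restricting to the preimage of the half-plane would then give an equivalence of Milnor's discs. The example says nothing about lens data, and so it is not a counterexample to Theorem \ref{thm:main} without unfoldedness.
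\end{remark}

It remains to determine the conformal factor. We follow \cite{Croke,GM}, and include the proof because the lens data do not come with a marking of homotopy classes.

\begin{proposition}\label{prop:factor}
Let $M$ be compact with $\pi_1(M,\p M)=0$. Let $g'$ and $g=\rho^2g'$, with $\rho>0$, be metrics on $M$ with strictly convex boundary and the same lens data. If $g$ has no conjugate points and its trapped set has measure zero, then $\rho\equiv1$.
\end{proposition}

\begin{proof}
For $z\in\cG$, the geodesics $\gamma_z$ of $g$ and $\gamma'_z$ of $g'$ have the same endpoints. We first show that they are homotopic with these endpoints fixed.

Let $\tilde M$ be the universal cover, and $\tilde\cG$ the preimage of $\cG$ in $B\p\tilde M$. By Proposition \ref{prop:CH} and strict convexity, sending a $g$-geodesic to its endpoints is a continuous bijection from $\tilde\cG$ onto the set of pairs of distinct points of $\p\tilde M$. Both spaces are manifolds of dimension $2n-2$, so the map is a homeomorphism by invariance of domain. The hypothesis $\pi_1(M,\p M)=0$ says that $\p\tilde M$ is connected. Its dimension is at least $2$, so the set of pairs of distinct points is connected too. Hence $\cG$ is connected.

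The loop formed by $\gamma_z$ and the reverse of $\gamma_z'$ depends continuously on $z\in\cG$. When $z$ is nearly tangent to the boundary, this loop is short and therefore contractible. So it is contractible for every $z\in\cG$.

By Proposition \ref{prop:CH}, $\gamma_z$ minimizes $g$-length in its homotopy class. Comparing it with $\gamma'_z$ gives
\[
\int_0^{\ell(z)}\rho(\gamma_z'(t))\,dt\geq\ell(z),\qquad z\in\cG.
\]
Let $SM$, $S'M$ and $\lambda$ refer to $g'$. Integrating over $\cG$ and using \eqref{eq:santalo}, we get $\int_{S'M}(\rho-1)\,d\lambda\geq0$. We also apply \eqref{eq:santalo} with $f=1$ to both metrics. As the trapped set of $g$ is null, this gives
\[
\lambda(S'M)=\int_\cG\ell\,d\mu=\Vol(M,g)=\int_{SM}\rho^n\,d\lambda .
\]
Combining the two, we find
\[
\int_{S'M}\big(\rho^n-1-n(\rho-1)\big)\,d\lambda+\int_{SM\setminus S'M}\rho^n\,d\lambda=-n\int_{S'M}(\rho-1)\,d\lambda\leq0.
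\]
The first integrand is nonnegative and vanishes only where $\rho=1$, and the second is positive. Hence $S'M$ has full measure and $\rho\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (2). Propositions \ref{prop:jets}, \ref{prop:collar} and \ref{prop:class} give a conformal diffeomorphism $\Phi:M_1\to M_2$ equal to the identity on $\p M$. The metrics $g_1$ and $\Phi^*g_2$ on $M_1$ are conformal and have the same lens data. If one of them has no conjugate points and a null trapped set, they are equal by Proposition \ref{prop:factor}.

In (1), both manifolds are balls without conjugate points or trapped geodesics, and their lens data agree by Section \ref{sec:lens}. So (1) follows from (2).
\end{proof}

\appendix

\section{Generic analytic conformal classes}\label{sec:app}

The following dimension count shows that condition (G) can be achieved by an arbitrarily small polynomial perturbation.

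\begin{proposition}
There is an integer $d=d(n)$ with the following property. Let $M\subset\R^n$ be a compact smooth domain, and let $h$ be an analytic metric on a neighbourhood $\Omega$ of $M$. Let $\mathcal Q$ be the space of symmetric matrices whose entries are polynomials of degree at most $d$. Then, for almost every $q\in\mathcal Q$ such that $h+q$ is positive definite on $M$, no two distinct points of $(M,h+q)$ have the same conformal Taylor series. In particular, $e^{2\alpha}(h+q)$ satisfies {\rm(G)} for every $\alpha\in C^\infty(M)$.
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the space of $k$-jets of symmetric $2$-tensors at $0\in\R^n$. Let $H$ be the manifold of pairs consisting of a $(k+1)$-jet of a diffeomorphism fixing $0$ and a $k$-jet of a positive function. Each $a\in H$ acts linearly on $\mathcal J$, by pullback and multiplication. We have
\[
\dim\mathcal J=\frac{n(n+1)}2\binom{n+k}{n},\qquad
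\dim H\leq n\binom{n+k+1}{n}+\binom{n+k}{n}.
\]
The ratio of the two binomial coefficients tends to $1$ as $k\to\infty$, and $n(n+1)/2>n+1$ for $n\geq3$. We may therefore fix $k$ with $\dim\mathcal J-\dim H>2n$. Put $d:=2k+1$.

Identify jets at different points by translation, and let $\mathcal Z$ be the set of $(q,x,y,a)\in\mathcal Q\times\Omega\times\Omega\times H$ with $x\neq y$ and
\[
j^k_y(h+q)-a\cdot j^k_x(h+q)=0 .
\]
Given $x\neq y$, choose an affine function $l$ with $l(x)=0$ and $l(y)=1$. The elements $l^{k+1}q_0$ of $\mathcal Q$, with $\deg q_0\leq k$, have zero $k$-jet at $x$ and arbitrary $k$-jet at $y$. The map defining $\mathcal Z$ is thus a submersion, and $\mathcal Z$ is a manifold of dimension
\[
\dim\mathcal Q+2n+\dim H-\dim\mathcal J<\dim\mathcal Q.
\]
Its projection to $\mathcal Q$ has measure zero. This projection contains every $q$ for which two distinct points of $(M,h+q)$ are equivalent.
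\end{proof}

\end{document}
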